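# A short proof of Eisenbaum's theorem on nonsymmetric permanental kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbaum proved that a permanental vector of dimension $d>3$ is infinitely divisible as soon as at most one $3\times3$ principal submatrix of its kernel is symmetrizable. We give a short proof, which uses neither induction on the dimension nor the Kogan–Marcus classification in dimension three. The method also allows $d-3$ symmetrizable submatrices, and this number is optimal.

## 1. Introduction

Let $G=(G_{ij})$ be a real $d\times d$ matrix. For $x\in\mathbb R^d$, put $X=\operatorname{Diag}(x)$ and $P(x)=\det(I+XG)$. A random vector $\psi$ with values in $\mathbb R_+^d$ is called *permanental*, with kernel $G$ and index $\beta>0$, when

$$
\mathbb E\big[e^{-\langle x,\psi\rangle/2}\big]=P(x)^{-\beta},\qquad x\in\mathbb R_+^d. \tag{1.1}
$$

In that case $P>0$ on $\mathbb R_+^d$, and we call $G$ a *permanental kernel*. The law of $\psi$ depends on $G$ only through the coefficients of $P$, which are the principal minors of $G$. Matrices with the same principal minors are called *effectively equivalent*, and those that are effectively equivalent to a symmetric matrix are called *symmetrizable*.

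There are two classical families of permanental kernels. Covariance matrices give squared Gaussian vectors, for $\beta=1/2$. Inverse $M$-matrices (nonsingular matrices with nonnegative entries whose inverse is nonpositive off the diagonal) are kernels for every index, and so give infinitely divisible vectors [3, Lemma 4.2].

In dimension two, every permanental vector is infinitely divisible, a fact that goes back to Vere-Jones [8]. In dimension three, Kogan and Marcus [5] showed that a nonsymmetrizable kernel is an inverse $M$-matrix up to conjugation by a diagonal matrix. For higher dimensions, Eisenbaum [2] obtained the theorem below. By a *triple* we mean a set $T$ of three indexes, and we call it symmetrizable if $G_{T\times T}=(G_{ij})_{i,j\in T}$ is.

**Theorem 1.1 (Eisenbaum).** *Let $\psi$ be a permanental vector of dimension $d>3$ whose kernel $G$ has at most one symmetrizable triple. Then $\psi$ is infinitely divisible.*

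The proof in [2], the only one we know, treats two four-dimensional cases and runs two inductions on $d$. It depends throughout on the theorem of Kogan and Marcus, which is itself proved by a case-by-case study of the eigenvalues of rescaled $3\times3$ matrices.

We keep from [2] the plan of showing that generic resolvents of $G$ are nonnegative up to a change of signs. As in [2] and [5], we reweight the law of $\psi$ by $e^{-u\psi_k/2}$. The simplification comes from allowing $u$ to be *negative*. In a suitable parameter, the entries $(i,j)$ and $(j,i)$ of the reweighted kernel are then affine functions whose product is nonnegative on a whole half-line. If $\{i,j,k\}$ is not symmetrizable, they cannot vanish together, so neither can vanish there at all. This gives the signs we need in every dimension at once.

The only outside result used in the proof is Bernstein's theorem on completely monotone functions. We do not assume that $G$ is nonsingular.

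Section 2 contains the reweighting argument, and Section 3 deduces Theorem 1.1 from it. Section 4 determines how many symmetrizable triples can be allowed.

## 2. Preliminaries

We use Bernstein's theorem in several variables in the following form (see, for example, [7, Theorem 2.2]).

*Let $F$ be a smooth function on $(0,\infty)^d$ such that $(-1)^n\partial_{l_1}\cdots\partial_{l_n}F\ge0$ for all $n\ge0$ and all indexes $l_1,\dots,l_n$. Then $F(x)=\int e^{-\langle x,y\rangle}\mu(dy)$ for some positive measure $\mu$ on $\mathbb R_+^d$.*

Wherever $P(x)\neq0$, define the resolvent

$$
R(x)=G(I+XG)^{-1}.
$$

For reweightings with nonnegative parameters, the computation in the next lemma is that of [5, Section 2] and [1, Proposition 3.2].

**Lemma 2.1.** *Let $G$ be a permanental kernel and $k$ an index. Then $G_{kk}\ge0$, and the following matrices are permanental kernels:*

(i) *$R(x)$, for every $x\in\mathbb R_+^d$;*

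(ii) *$H(t)=(G_{ij}+t\,G_{ik}G_{kj})_{1\le i,j\le d}$, for every real $t$ such that $1+tG_{kk}>0$.*

Note that the values of $t$ allowed in (ii) form an open interval containing $[0,\infty)$.

*Proof.* Put $g=G_{kk}$. By (1.1), $\mathbb E[e^{-u\psi_k/2}]=(1+ug)^{-\beta}$ for $u\ge0$. Hence $g\ge0$ and $\psi_k$ is a gamma variable (zero if $g=0$). In particular, this expectation is finite on the whole interval $J=\{u:1+ug>0\}$.

Fix $x_i\ge0$ for $i\neq k$. The left side of (1.1) is then a finite, positive, real analytic function of $x_k\in J$. Its power $-1/\beta$ agrees with the polynomial $P$ for $x_k\ge0$, hence for all $x_k\in J$. So (1.1) holds, with $P>0$, on

$$
D=\{x:\ x_k\in J,\ x_i\ge0\text{ for }i\ne k\}.
$$

Let $x\in D$, $y\in\mathbb R_+^d$ and $Y=\operatorname{Diag}(y)$. Then $x+y\in D$ and $I+(X+Y)G=(I+YR(x))(I+XG)$. Therefore

$$
\frac{\mathbb E\big[e^{-\langle y,\psi\rangle/2}\,e^{-\langle x,\psi\rangle/2}\big]}{\mathbb E\big[e^{-\langle x,\psi\rangle/2}\big]}=\det(I+YR(x))^{-\beta}.
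$$

Thus $R(x)$ is a kernel of $\psi$ under the probability with density proportional to $e^{-\langle x,\psi\rangle/2}$. This holds for every $x\in D$, which proves (i).

For (ii), take $x=ue_k$, where $e_k$ is the $k$th basis vector and $u=-t/(1+tg)$. Since $1+ug=(1+tg)^{-1}>0$, we have $x\in D$. Since $u+t+utg=0$, the inverse of $I+u\,e_ke_k^{\top}G$ is $I+t\,e_ke_k^{\top}G$. Hence $R(x)=H(t)$. ∎

Being a permanental kernel, $H(t)$ has a nonnegative diagonal, so $G_{ii}+tG_{ik}G_{ki}\ge0$ for all $t\ge0$. Letting $t\to\infty$, we recover an inequality of Vere-Jones [9]: every permanental kernel satisfies

$$
G_{ik}G_{ki}\ge0\qquad\text{for all }i,k. \tag{2.1}
$$

For distinct indexes $i,j,k$, set

$$
\Delta_{ijk}(G)=G_{ij}G_{jk}G_{ki}-G_{ik}G_{kj}G_{ji}.
$$

Permuting the three indexes changes at most the sign of this quantity. The following criterion is known; see [5, Lemma 2.3] and [6, Lemma 2.1].

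**Lemma 2.2.** *For a permanental kernel $G$, the triple $\{i,j,k\}$ is symmetrizable if and only if $\Delta_{ijk}(G)=0$.*

*Proof.* Put $c=G_{ij}G_{jk}G_{ki}$ and $c'=G_{ik}G_{kj}G_{ji}$. Knowing the principal minors of the $3\times3$ submatrix amounts to knowing its diagonal, the three products $G_{pq}G_{qp}$ with $p\ne q$, and the sum $c+c'$. The three products multiply to $cc'$. So the minors determine $(c-c')^2=(c+c')^2-4cc'$, which is zero for a symmetric matrix.

Conversely, suppose that $c=c'=\varepsilon|c|$ with $\varepsilon=\pm1$. By (2.1), we can form the symmetric matrix with the same diagonal and with off-diagonal entries $\varepsilon\sqrt{G_{pq}G_{qp}}$. It has the required minors. ∎

The next proposition takes the place of the theorem of Kogan and Marcus.

**Proposition 2.3.** *If $G$ is a permanental kernel and $\Delta_{ijk}(G)\ne0$, then $G_{ij}G_{jk}G_{ki}>0$.*

*Proof.* Consider the entries $(i,j)$ and $(j,i)$ of $H(t)$:

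$$
f(t)=G_{ij}+t\,G_{ik}G_{kj},\qquad h(t)=G_{ji}+t\,G_{jk}G_{ki}.
$$

By (2.1) applied to $H(t)$, we have $fh\ge0$ on an open interval containing $[0,\infty)$. On the other hand,

$$
fh'-f'h=\Delta_{ijk}(G)\neq0.
$$

At a zero of $f$ we would thus have $(fh)'=f'h\ne0$, and $fh$ would change sign. So the affine function $f$ has no zero in $[0,\infty)$, which means that

$$
G_{ij}\ne0\qquad\text{and}\qquad G_{ij}\,G_{ik}G_{kj}\ge0 .
$$

Permuting $i,j,k$, we see that all six off-diagonal entries are nonzero, so the last inequality is strict. Finally, by (2.1), $G_{ik}$ has the sign of $G_{ki}$ and $G_{kj}$ has the sign of $G_{jk}$. ∎

## 3. Proof of Theorem 1.1

Since $d>3$, we can fix an index $k$ that belongs to no symmetrizable triple. A *signature matrix* is a diagonal matrix with diagonal entries $\pm1$.

*Step 1: For every $x$ in a dense subset $\Omega$ of $(0,\infty)^d$, there is a signature matrix $S$ such that $SR(x)S$ has nonnegative entries.*

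For distinct $i,j\ne k$, the function $x\mapsto\Delta_{ijk}(R(x))$ is rational, with denominator $P^3$. It is nonzero at $x=0$ by Lemma 2.2, since $R(0)=G$. Hence the set $\Omega$ of points of $(0,\infty)^d$ where none of these finitely many functions vanishes is dense.

Let $x\in\Omega$ and $K=R(x)$. By Lemma 2.1(i) and Proposition 2.3,

$$
K_{ij}K_{jk}K_{ki}>0\qquad\text{for all distinct }i,j\ne k. \tag{3.1}
$$

For $i\neq k$, the entries $K_{ik}$ and $K_{ki}$ are therefore nonzero, and by (2.1) they have a common sign $s_i$. Put $s_k=1$. Then $s_iK_{ij}s_j\ge0$ for all $i,j$. This follows from (3.1) if $i,j,k$ are distinct, from Lemma 2.1 if $i=j$, and from the choice of the signs otherwise. Take $S=\operatorname{Diag}(s_1,\dots,s_d)$.

*Step 2: For every $\gamma>0$, the function $P^{-\gamma}$ is the Laplace transform of a probability measure on $\mathbb R_+^d$.*

This step is a version of the fact, due to Vere-Jones [9], that nonnegative resolvents allow every index. The formulas for the derivatives of a determinant and of an inverse give

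$$
-\partial_lP^{-\gamma}=\gamma\,R_{ll}\,P^{-\gamma},\qquad -\partial_lR_{ij}=R_{il}R_{lj}. \tag{3.2}
$$

Applying them repeatedly, we obtain

$$
(-1)^n\partial_{l_1}\cdots\partial_{l_n}P^{-\gamma}(x)=P(x)^{-\gamma}\,Q(R(x)), \tag{3.3}
$$

where $Q$ is a polynomial in the matrix entries. Its coefficients are nonnegative and depend only on $\gamma,l_1,\dots,l_n$.

For any fixed signature matrix $S$, replacing $G$ by $SGS$ leaves $P$ unchanged and turns $R(x)$ into $SR(x)S$. So (3.3) shows that $Q(R(x))=Q(SR(x)S)$. By Step 1, the expression (3.3) is nonnegative on $\Omega$, and hence on $(0,\infty)^d$ by continuity.

By Bernstein's theorem, $P^{-\gamma}$ is the Laplace transform of a positive measure $\mu_\gamma$ on $\mathbb R_+^d$. Letting $x\downarrow0$ shows that its mass is $P(0)^{-\gamma}=1$, which completes Step 2.

For every integer $m\ge1$, the law of $\psi/2$ is the $m$th convolution power of $\mu_{\beta/m}$, by (1.1). Hence $\psi$ is infinitely divisible. ∎

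## 4. Remarks and examples

Nothing in this section is needed for Theorem 1.1.

**Remark 4.1.** The proof uses only that $d\ge3$ and that some index belongs to no symmetrizable triple. No condition is placed on the triples that avoid this index. For $d=3$, we recover the dichotomy of Kogan and Marcus in the form: either the kernel is symmetrizable or the vector is infinitely divisible.

A small change in Step 1 allows more symmetrizable triples, in arbitrary position.

**Proposition 4.2.** *Let $d\ge3$. A permanental vector of dimension $d$ whose kernel has at most $d-3$ symmetrizable triples is infinitely divisible.*

*Proof.* Let $\mathcal B$ be the family of symmetrizable triples. As in Step 1, for $x$ in a dense subset of $(0,\infty)^d$, the matrix $K=R(x)$ satisfies $K_{ij}K_{jk}K_{ki}>0$ for every triple $\{i,j,k\}\notin\mathcal B$.

Each pair $\{i,j\}$ lies in $d-2$ triples, hence in one outside $\mathcal B$. So $K_{ij}$ and $K_{ji}$ are nonzero, with a common sign $\varepsilon_{ij}$. Put $\varepsilon_{ijk}=\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}$, which equals $1$ for triples outside $\mathcal B$.

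Let $T=\{i,j,k\}\in\mathcal B$. There are $d-3$ indexes $l\notin T$. The family $\mathcal B$ has at most $d-4$ other members, and each of them is contained in $T\cup\{l\}$ for at most one $l$. Hence, for some $l$, the only member of $\mathcal B$ contained in $T\cup\{l\}$ is $T$. Then

$$
\varepsilon_{ijk}=\varepsilon_{ijl}\,\varepsilon_{jkl}\,\varepsilon_{kil}=1.
$$

Thus (3.1) holds for every $k$, and the rest of Section 3 applies unchanged. ∎

**Example 4.3.** For no $d\ge3$ can the bound $d-3$ be replaced by $d-2$.

On the index set $\{0,3,4,\dots,d\}$, let $A$ be the matrix with entries $0$ on the diagonal, $2$ above it and $1$ below it. For small $\delta>0$, the matrix $U=I+\delta A$ is an inverse $M$-matrix, since $U^{-1}=I-\delta A+O(\delta^2)$. Moreover, $\Delta_{ijk}(U)=2\delta^3$ for $i<j<k$.

Let $\phi$ be a permanental vector with kernel $U$ and index $1/2$, which exists by [3, Lemma 4.2]. Let $\eta$ be an independent standard Gaussian variable, and set

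$$
\psi_1=(\sqrt{\phi_0}+\sqrt2\,\eta)^2,\qquad \psi_2=(\sqrt{\phi_0}-\sqrt2\,\eta)^2,\qquad \psi_i=\phi_i\quad(3\le i\le d).
$$

For $x\in\mathbb R_+^d$, put

$$
a=1+2(x_1+x_2),\qquad y_0=x_1+x_2-\frac{2(x_1-x_2)^2}{a}\ge0,\qquad Y=\operatorname{Diag}(y_0,x_3,\dots,x_d).
$$

Integrating first over $\eta$ gives

$$
\mathbb E\big[e^{-\langle x,\psi\rangle/2}\big]=\big(a\det(I+YU)\big)^{-1/2}.
$$

Let $B$ be the matrix of the map $(z_0,z_3,\dots,z_d)\mapsto(z_0,z_0,z_3,\dots,z_d)$, let $v=e_1-e_2$, and define

$$
G=BUB^{\top}+2vv^{\top}.
$$

The matrix $M=I+2Xvv^{\top}$ has determinant $a$, and

$$
B^{\top}M^{-1}XB=B^{\top}\Big(X-\frac2a\,Xvv^{\top}X\Big)B=Y.
$$

Hence $\det(I+XG)=a\det(I+M^{-1}XBUB^{\top})=a\det(I+YU)$. So $\psi$ is permanental, with kernel $G$ and index $1/2$.

A triple that does not contain both $1$ and $2$ has the same off-diagonal entries as a triple of $U$, so it is not symmetrizable. For a triple $\{1,2,k\}$, both cyclic products equal $-U_{0k}U_{k0}=-2\delta^2$. By Lemma 2.2, $G$ has exactly $d-2$ symmetrizable triples.

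If $\psi$ were infinitely divisible, the Lévy–Khintchine formula on $\mathbb R_+^d$ would give

$$
\tfrac12\,\partial_1\partial_2\partial_3\log P(x)=\int z_1z_2z_3\,e^{-\langle x,z\rangle}\,\nu(dz)\ge0,\qquad x\in(0,\infty)^d,
$$

where $\nu$ is the Lévy measure of $\psi/2$. But by (3.2), $\partial_1\partial_2\partial_3\log P=R_{12}R_{23}R_{31}+R_{13}R_{32}R_{21}$, which tends to $-4\delta^2$ as $x\to0$. So $\psi$ is not infinitely divisible.

**Remark 4.4.** For $d\ge4$, the kernel of Example 4.3 has no zero entry and is not effectively equivalent to a member of either classical family. The existence of irreducible kernels of this kind was asked in [2]. As we recall it, the question was answered by Eisenbaum and Maunoury [4]. We have not been able to compare our results with the full text of that paper, and we claim no priority for the statements of this section.
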